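\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\def\H{{\mathcal H}}
\def\cD{{\mathcal D}}
\def\de{\delta}
\def\p{\partial}
\def\T{\Theta}
\def\e{\varepsilon}
\def\a{\alpha}
\def\b{\beta}
\def\ka{\kappa}
\def\B{{\bf B}}
\def\tp#1{{}^t\!#1}
\def\tch#1#2{{\theta\left[\begin{matrix}{#1}\\ {#2}\end{matrix}\right]}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title[Generalized Jacobi derivative formulas]{A direct proof of the generalized Jacobi derivative formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
In this note we give a short proof of the formula of Grushevsky and
Salvati Manni that expresses the determinant of the derivative of a
ratio of second order theta constants as a signed sum of squares of
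jacobian determinants. Both sides are the discriminant of one
quadratic form, which we compute from the defining series using
$(y+x)(y-x)=y^2-x^2$. Neither Riemann's addition theorem nor the heat
equation is needed, and the constant is obtained explicitly. We also
recover their non-vanishing theorem, without the theta transformation
law, and their second formula.
\end{abstract}

\maketitle

\section{Definitions and notations}
Let $\H_g$ be the {\it Siegel upper half-space} of genus $g\ge1$.
Vectors are columns, $x\cdot y:=\tp{x}y$, and elements of
$(\Z/2\Z)^g$ are represented by vectors with entries $0$ and $1$. For
$\tau\in\H_g$ and $\e\in(\Z/2\Z)^g$ we put
$$
L_\e:=\Z^g+\frac\e2,\qquad q(x):=\exp(\pi i\,\tp{x}\tau x).
$$
Note that $-L_\e=L_\e$ and $L_\e+L_\de=L_{\e+\de}$. The {\it theta
function with characteristic} $[\ka,\a]$ and the {\it second order
theta constant} with characteristic $\e$ are
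$$
\tch\ka\a(\tau,z):=\sum_{u\in L_\ka}q(u)\,e^{\pi i\,u\cdot(2z+\a)},
\qquad
\T[\e](\tau):=\sum_{x\in L_\e}q(x)^2 .
$$
These series converge absolutely and locally uniformly, also after a
polynomial coefficient is inserted, so we may differentiate, multiply
and rearrange them freely. The $z$-gradient of the first one at $z=0$
is
\begin{equation}\label{grad}
G_{\ka\a}:=2\pi i\sum_{u\in L_\ka}e^{\pi i\,u\cdot\a}\,q(u)\,u .
\end{equation}
The characteristic $[\ka,\a]$ is {\it even} or {\it odd} according to
the parity of $\ka\cdot\a$. In the even case the substitution
$u\mapsto-u$ shows that $G_{\ka\a}=0$. The {\it jacobian determinant}
of $g$ odd characteristics is
$$
D([\ka_1,\a_1],\dots,[\ka_g,\a_g]):=
\pi^{-g}\det(G_{\ka_1\a_1},\dots,G_{\ka_g\a_g}).
$$

Let $\cD$ be the symmetric matrix of operators with entries
$\p/\p\tau_{jj}$ on the diagonal and $\frac12\p/\p\tau_{jk}$ off it,
and set
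$$
\B_{\e\de}:=\T[\de]^2\,\cD(\T[\e]/\T[\de])
=\T[\de]\,\cD\T[\e]-\T[\e]\,\cD\T[\de].
$$
Since $\cD\left(q(x)^2\right)=2\pi i\,q(x)^2\,x\,\tp{x}$, we have
\begin{equation}\label{B}
\B_{\e\de}=2\pi i\sum_{x\in L_\e,\ y\in L_\de}
(x\,\tp{x}-y\,\tp{y})\,q(x)^2q(y)^2 .
\end{equation}

Jacobi's derivative formula writes the only jacobian determinant of
genus $1$ as a product of theta constants; for its classical
extensions to higher genus see \cite{fay} and \cite{ig2}. Grushevsky
and Salvati Manni \cite{gsm2} started instead from the genus $1$
identity
\begin{equation}\label{gen1}
\T[0]\,\frac{d\,\T[1]}{d\tau}-\T[1]\,\frac{d\,\T[0]}{d\tau}
=\frac{i}{4\pi}\,G_{11}^{\,2}.
\end{equation}
Their main result, the ``first generalization'', states that in every
genus $\det\B_{\e\de}$ is proportional to a signed sum of squares of
jacobian determinants. It is Theorem \ref{first} below.

Their proof, part of which is in \cite{gsm1}, has four steps. One
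takes Riemann's bilinear addition theorem, an identity between
functions of $z$. One differentiates it twice, for $(\e,\de)$ and for
$(\de,\e)$, and subtracts so as to cancel the second derivatives of
the even theta functions. The heat equation then converts the
remaining second derivatives into $\tau$-derivatives. Finally one
expands a determinant. The most economical version known to us is in
\cite{gsm3}, which treats arbitrary level. There the second step is
done by applying one differential operator to an addition theorem in
two vector variables, and the last step is recognized as Binet's
formula. Related identities for vector-valued modular forms are
developed in \cite{dfgps} and \cite{perna}.

Here the first three steps are replaced by a single computation, Lemma
\ref{key}, in which we square the series (\ref{grad}) and arrive at the
series (\ref{B}). It is no longer than the usual proof of the addition
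theorem alone. The variable $z$ does not occur in it, so there are no
second derivatives to cancel or to convert. The only outside result
used for Theorem \ref{first} is the Cauchy--Binet formula: for vectors
$a_1,\dots,a_n,b_1,\dots,b_n\in\C^g$,
\begin{equation}\label{CB}
\det\Big(\sum_{k=1}^n a_k\,\tp{b_k}\Big)=
\sum_{k_1<\dots<k_g}\det(a_{k_1},\dots,a_{k_g})
\det(b_{k_1},\dots,b_{k_g}).
\end{equation}

\begin{rem}
The relation in Lemma \ref{key} is not new: by the heat equation it is
equivalent to the expression of the matrices $A$ in terms of the
matrices $C$ in \cite{gsm1}. The substitution $(u,v)=(y+x,y-x)$ is also
classical, being the one by which the addition theorem is usually
proved, cf.\ \cite{ig1}. The simplification comes from applying it
directly to the product of two gradients, where it gives the required
coefficient term by term. The use of (\ref{CB}) is taken from
\cite{gsm2} and \cite{gsm3}.
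\end{rem}

After Theorem \ref{first} we prove the two statements that accompany it
in \cite{gsm2}: the non-vanishing of $\det\B_{\e\de}$, and the ``second
generalization''. We also write down the common Fourier expansion of
the two sides of the first formula, whose combinatorial meaning was
asked for there.

\section{Gradients and $\T$'s}
\begin{lm}\label{key}
For all $\e,\de\in(\Z/2\Z)^g$, with $\ka:=\e+\de$, we have
\begin{equation}\label{keyeq}
\sum_{\a\in(\Z/2\Z)^g}(-1)^{\de\cdot\a}\,G_{\ka\a}\,\tp{G_{\ka\a}}
=-2^{g+1}\pi i\;\B_{\e\de}.
\end{equation}
\end{lm}
\begin{proof}
Both matrices are symmetric, so it suffices to compare their quadratic
forms. By (\ref{grad}), the value at $w\in\C^g$ of the form on the left
is
$$
(2\pi i)^2\sum_{u,v\in L_\ka}(w\cdot u)(w\cdot v)\,q(u)q(v)
\sum_{\a}(-1)^{(u+v+\de)\cdot\a};
$$
here $u+v\in\Z^g$. The inner sum is $2^g$ if $(u+v)/2\in L_\de$, and
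zero otherwise. As $L_\ka-L_\de=L_\e$, the pairs that remain are exactly
$$
(u,v)=(y+x,\,y-x),\qquad x\in L_\e,\ y\in L_\de,
$$
each occurring once. For such a pair $q(u)q(v)=q(x)^2q(y)^2$ by the
parallelogram law, so the value is
$$
2^g(2\pi i)^2\sum_{x\in L_\e,\ y\in L_\de}
\left((w\cdot y)^2-(w\cdot x)^2\right)q(x)^2q(y)^2 .
$$
By (\ref{B}) this equals $-2^{g+1}\pi i\;\tp{w}\,\B_{\e\de}\,w$.
\end{proof}

\section{The generalized derivative formulas}
\begin{thm}[First generalization, \cite{gsm2}]\label{first}
Let $\e\ne\de$ in $(\Z/2\Z)^g$, and let $\ka:=\e+\de$. Then
\begin{multline}\label{main}
\left(\frac{2^{g+1}}{\pi i}\right)^{g}\,
\T[\de]^{2g}\det\cD(\T[\e]/\T[\de])\\
=\sum_{\{\a_1,\dots,\a_g\}}(-1)^{\de\cdot(\a_1+\dots+\a_g)}
D([\ka,\a_1],\dots,[\ka,\a_g])^2,
\end{multline}
the sum being over all $g$-element subsets of
$\{\a\mid[\ka,\a]\text{ is odd}\}$.
\end{thm}
\begin{proof}
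Only odd characteristics contribute to (\ref{keyeq}). Take the
determinant of both sides of (\ref{keyeq}), apply (\ref{CB}) on the left
with $a_\a=(-1)^{\de\cdot\a}G_{\ka\a}$ and $b_\a=G_{\ka\a}$, and divide
by $\pi^{2g}$.
\end{proof}

If one sums over ordered $g$-tuples instead, the constant is multiplied
by $g!$. This completes the proof of the main formula.

\medskip
Next we show that (\ref{main}) never reads $0=0$. In \cite{gsm2} this is
deduced from the case of one particular pair, due to Bertrand and
Zudilin \cite{bz}, by means of the theta transformation law and the
double transitivity of $Sp(2g,\Z)$ on even characteristics. Another
proof, through singular points of theta divisors, is given in
\cite{dfgps}. We keep from \cite{gsm2} the idea of moving to a convenient
pair, but a change of basis in $\Z^g$ is enough for this. We then use the
standard device of restricting to diagonal period matrices.

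\begin{thm}[\cite{gsm2}]\label{nonzero}
For $\e\ne\de$ the function
$\det\B_{\e\de}=\T[\de]^{2g}\det\cD(\T[\e]/\T[\de])$ does not vanish
identically on $\H_g$.
\end{thm}
\begin{proof}
For $U\in GL(g,\Z)$, the substitution $(x,y)\mapsto(Ux,Uy)$ in (\ref{B})
gives
$$
\B_{U\e,\,U\de}(\tau)=U\,\B_{\e\de}(\tp{U}\tau U)\,\tp{U}.
$$
We may therefore replace $(\e,\de)$ by $(U\e,U\de)$. Some coordinate of
$\e+\de$ equals $1$; let $U$ add this coordinate to each of those in
which $\e+\de$ has a zero. We are thus reduced to the case where
$\e_j\ne\de_j$ for all $j$.

Now let $\tau=s\cdot1_g$ with $s\in\H_1$, and let
$$
f_0(s)=1+2e^{2\pi is}+\dots,\qquad f_1(s)=2e^{\pi is/2}+\dots
$$
be the two second order theta constants of genus $1$. For $j\ne k$ the
$(j,k)$ entry of (\ref{B}) is zero, since its summand changes sign under
$(x_j,y_j)\mapsto(-x_j,-y_j)$. The series for the $(j,j)$ entry is a
product over the $g$ coordinates. The $j$-th coordinate contributes
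$\pm(f_0f_1'-f_1f_0')$, and each of the others contributes $f_0f_1$.
Hence
$$
\det\B_{\e\de}(s\cdot1_g)=\pm(f_0f_1'-f_1f_0')^g\,(f_0f_1)^{g(g-1)}.
$$
This is not identically zero, because $f_0$ and $f_1$ are linearly
independent.
\end{proof}

For the second formula let $N:=g(g+1)/2$, and fix an order on the pairs
$(j,k)$ with $j\le k$. A symmetric matrix $S$ then gives the vector
$\vec S:=(S_{jk})_{j\le k}\in\C^N$. Put
$C_{\ka\b}:=2\,G_{\ka\b}\,\tp{G_{\ka\b}}$. Given
$\e_0,\dots,\e_N\in(\Z/2\Z)^g$, let $M(\e_0,\dots,\e_N)$ be the square
matrix whose column number $n$, for $0\le n\le N$, consists of $\T[\e_n]$
followed by the derivatives $\p\T[\e_n]/\p\tau_{jk}$, $j\le k$.

\begin{prop}[Second generalization, \cite{gsm2}]\label{second}
With $\de_n:=\e_0+\e_n$ we have
\begin{multline*}
2^g(2^{g+1}\pi i)^N\,\T[\e_0]^{N-1}\det M(\e_0,\dots,\e_N)\\
=\sum_{\b_1,\dots,\b_N\in(\Z/2\Z)^g}
(-1)^{\e_1\cdot\b_1+\dots+\e_N\cdot\b_N}
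\det(\vec C_{\de_1\b_1},\dots,\vec C_{\de_N\b_N}).
\end{multline*}
The right-hand side is a homogeneous polynomial of degree $g+1$ in
jacobian determinants.
\end{prop}
\begin{proof}
For each $n\ge1$ multiply column $n$ of $M$ by $\T[\e_0]$ and subtract
$\T[\e_n]$ times column $0$. The top row becomes $(\T[\e_0],0,\dots,0)$.
The rest of column $n$ becomes $\vec\B_{\e_n\e_0}$, except that its $N-g$
entries with $j<k$ are doubled. Cancelling one factor
$\T[\e_0]\not\equiv0$, we get
$$
\T[\e_0]^{N-1}\det M=2^{N-g}
\det(\vec\B_{\e_1\e_0},\dots,\vec\B_{\e_N\e_0}).
$$
Since $\B_{\e_n\e_0}=-\B_{\e_0\e_n}$, Lemma \ref{key} gives
$$
2^{g+2}\pi i\;\B_{\e_n\e_0}=\sum_\b(-1)^{\e_n\cdot\b}\,C_{\de_n\b},
$$
and the formula follows by multilinearity.

For the last assertion we use invariant theory, as in \cite{gsm2}. The
first fundamental theorem \cite[Ch.~II]{weyl} says that an
$SL(g,\C)$-invariant polynomial in vectors $v_1,\dots,v_N\in\C^g$ is a
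polynomial in the determinants of $g$ of these vectors. Apply it to
$\det(\vec S_1,\dots,\vec S_N)$, where $S_n:=v_n\,\tp{v_n}$. This
polynomial is invariant, because $SL(g,\C)$ has no non-trivial characters
and hence acts on symmetric matrices with determinant $1$. It is
homogeneous of degree $2N=g(g+1)$ in the coordinates, so it can be written
as a form of degree $g+1$ in the determinants. Now take
$v_n=G_{\de_n\b_n}$.
\end{proof}

\begin{rem}
The Fourier expansion of (\ref{main}) has a closed form. In (\ref{B}) we
may replace $x\,\tp{x}-y\,\tp{y}$ by $(x+y)\,{}^t(x-y)$, since the extra
terms change sign under $x\mapsto-x$. Apply (\ref{CB}) to the finite
partial sums and pass to the limit. Both sides of (\ref{main}) are then
seen to equal
$$
\frac{2^{g(g+2)}}{g!}\sum_{X,Y}\det(X+Y)\det(X-Y)\,
e^{2\pi i\,{\rm tr}\left((X\,\tp{X}+Y\,{}^tY)\tau\right)},
$$
where $X$ and $Y$ run over the $g\times g$ matrices with all columns in
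$L_\e$ and in $L_\de$, respectively. Thus $\det(X+Y)\det(X-Y)$ plays in
genus $g$ the role of the harmonic polynomial $x^2-y^2$, which is attached
to (\ref{gen1}) in \cite{gsm2}.
\end{rem}

\section{The constant in genus 1 and 2}
For $g=1$, $\e=0$ and $\de=1$, the sum in (\ref{main}) has the single term
$\a_1=1$, and the formula reads
$$
\frac{4}{\pi i}\left(\T[1]\,\frac{d\,\T[0]}{d\tau}
-\T[0]\,\frac{d\,\T[1]}{d\tau}\right)=-\frac{G_{11}^{\,2}}{\pi^2},
$$
which is (\ref{gen1}). For $g=2$ there is again a single term. Taking
$\e=00$ and $\de=10$ we find
$$
\T[10]^4\det\cD(\T[00]/\T[10])=-\frac{\pi^2}{64}\,D([10,10],[10,11])^2,
$$
which supplies the constant in the genus $2$ application of \cite{gsm2}.

\end{document}
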